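\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{probl}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}

\title[Polynomials on spaces with a convex measure]{Measurable polynomials on spaces\\ with a convex measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a convex (that is, log-concave) Radon probability measure on a sequentially complete locally convex space. We prove that every Borel polynomial of degree at most $d$, and more generally every universally measurable one, is a limit in $L^2(\mu)$ of polynomials of degree at most $d$ in finitely many continuous linear functionals. Neither an approximation property of the space nor admissible translations of the measure are assumed. On such spaces this settles the Borel case of a problem stated by Afonin and Bogachev; the case of polynomials that are merely $\mu$-measurable remains open. We also show that the conclusion fails for functions that are linear only almost surely.
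\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a real Hausdorff locally convex space with topological dual $X'$. A Radon probability measure $\mu$ on $X$ is \emph{convex} if its image under every continuous linear map $X\to\RR^n$ is log-concave. This class, introduced by Borell \cite{Bor74}, contains the Gaussian measures and the infinite products of uniform distributions on convex bodies. A \emph{polynomial of degree at most $d$} on $X$ is a function
\[
f(x)=b_0+b_1(x)+b_2(x,x)+\dots+b_d(x,\dots,x),
\]
where each $b_j$ is a $j$-linear form, not necessarily continuous. We write $\cC_d$ for the space of \emph{cylindrical} polynomials $p(\ell_1,\dots,\ell_n)$, where $\ell_1,\dots,\ell_n\in X'$ and $\deg p\le d$, and $\cP_d(\mu)$ for the closure of $\cC_d$ in $L^2(\mu)$. We study the following question.

\begin{probl}
Let $\mu$ be a convex measure on $X$ and let $f$ be a measurable polynomial of degree at most $d$. Does $f$ belong to $\cP_d(\mu)$?
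\end{probl}

Membership in $\cP_d(\mu)$ is what allows one to transfer dimension-free results on polynomials in $\RR^n$ to $f$ by a passage to the limit. For Gaussian measures the answer is affirmative for all $\mu$-measurable polynomials, see \cite[Section~5.10]{Bog98}. For arbitrary measures it is negative already in degree one \cite{Urb75,Kan78}. The relation between the two notions of a polynomial was studied in \cite{AY13}, and integral estimates for measurable polynomials with respect to convex measures were obtained in \cite{AK15}. For convex measures and $\mu$-measurable polynomials, the Problem is stated as open in \cite[Section~4]{AB23}; the survey \cite{Bog16} gives the background.

There are two classical ways to obtain an affirmative answer. One combines the independence of suitable coordinates with admissible translations of $\mu$, in order to see that conditional expectations of $f$ are polynomials. The other applies when $f$ is continuous and $X$ has the approximation property, and composes $f$ with operators of finite rank. The first is not available for a general convex measure. The second does not reach Banach spaces without the approximation property, nor discontinuous Borel polynomials, which are abundant on dual spaces with the weak$^*$ topology. In both of these situations the conclusion is in fact false for some measures that are not convex.

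This article has two main results.

The first gives an affirmative answer for \emph{every} convex measure on a sequentially complete space and \emph{every} universally measurable polynomial, in particular every Borel one (Corollary~\ref{cor:complete}). The same holds on separable quasi-Banach spaces with a separating dual (Corollary~\ref{cor:quasi}). More precisely, Theorem~\ref{thm:main} expands $f$ in the Appell polynomials of $\mu$, with square summable coefficients given by the mean derivatives of $f$. For Gaussian measures this is the Wiener--It\^o expansion. The essential finite dimensional input is the recent solution of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL26,SZ26,BK26}. By a compactness argument over the finite dimensional images of $\mu$, it yields a zero--one law along the Hilbert space $H$ determined by the covariance of $\mu$. This law takes the place of quasi-invariance.

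The second result concerns a weaker notion of linearity. In Theorem~\ref{thm:counter} we construct a convex measure $\mu$ on a Fr\'echet space and a Borel function $f$ such that, for all $\alpha,\beta\in\RR$, the identity $f(\alpha x+\beta y)=\alpha f(x)+\beta f(y)$ holds for $\mu\otimes\mu$-almost all $(x,y)$, while $f$ lies in no $\cP_d(\mu)$.

We do not decide the Problem for polynomials that are only assumed to be $\mu$-measurable. Remark~\ref{rem:gap} explains what is missing in degree one.

Section~\ref{sec:prelim} states the results that we quote, introduces the space $H$, and proves a lemma that converts pointwise square summability into a finite trace. Section~\ref{sec:main} contains the zero--one law, the expansion theorem and its consequences for complete spaces. The counterexample is the subject of Section~\ref{sec:as}. In Appendix~\ref{sec:app} we check that convexity of the measure cannot be dropped.

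\section{Preliminaries}\label{sec:prelim}

A function on a Hausdorff space is \emph{universally measurable} if it is measurable for the completion of every Radon probability measure on that space. This property is preserved by precomposition with continuous maps.

Products of Radon measures are always understood as Radon measures on the product space. The theorems of Fubini and Tonelli hold for them, see \cite[Section~7.6]{Bog07}. The functions $u\otimes v$ span a dense subspace of the corresponding $L^2$, because every compact set is contained in a finite union of open rectangles of almost the same measure. Finite products and continuous linear images of convex measures are convex.

\subsection{Three known results}

A probability measure on $\RR^n$ is \emph{isotropic} if it is centred and has identity covariance.

\begin{thm}[{\cite[Theorem~1.1]{BKL26}; see also \cite{SZ26,BK26}}]\label{thm:KLS}
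There is a constant $C_0\ge1$ such that, for every $n$, every isotropic log-concave probability measure $\lambda$ on $\RR^n$ and every locally Lipschitz $g\in L^2(\lambda)$,
\[
\Var_\lambda(g)\le C_0\int|\nabla g|^2\dd\lambda .
\]
\end{thm}

A short proof, with $C_0=161$, is given in \cite{Mil26}.

\begin{thm}[\cite{Bou91,Bob00,CW01}]\label{thm:moments}
For every $d$ and every $r\ge2$ there is a constant $c(d,r)$ such that $\|p\|_{L^r(\lambda)}\le c(d,r)\|p\|_{L^2(\lambda)}$ for every log-concave probability measure $\lambda$ on $\RR^n$ and every polynomial $p$ of degree at most $d$.
\end{thm}

Hence, if $\mu$ is convex, the same inequality holds on $\cP_d(\mu)$, and convergence in $\cP_d(\mu)$ implies convergence in every $L^r(\mu)$. In particular, a product of $d$ elements of $\cP_1(\mu)$ belongs to $\cP_d(\mu)$.

\begin{thm}[\cite{Chr71}]\label{thm:auto}
A universally measurable linear functional on a Banach space is continuous.
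\end{thm}

This is usually stated for separable spaces. The general case follows by restriction to the closed span of a null sequence.

\subsection{The covariance space and the Appell polynomials}\label{sec:H}

From now on $\mu$ is a convex measure on $X$. The formula $\sigma(\ell):=\Var_\mu(\ell)^{1/2}$ defines a Hilbertian seminorm on $X'$.

\begin{dfn}
The \emph{covariance space} of $\mu$ is the Hilbert space $H$ of all linear functionals $h$ on $X'$ for which
\[
|h|:=\sup\{|h(\ell)|:\ \ell\in X',\ \sigma(\ell)\le1\}<\infty .
\]
\end{dfn}

We regard both $X$ and $H$ as subspaces of the algebraic dual of $X'$. If $H\subseteq X$, then the inclusion is continuous, since the unit ball of $H$ is weakly bounded and therefore bounded in $X$.

By the Riesz theorem there is an isometry $h\mapsto\hat h$ from $H$ onto the closure of $\{\ell-\int\ell\dd\mu:\ell\in X'\}$ in $L^2(\mu)$, characterized by $h(\ell)=\int\hat h\,\ell\dd\mu$. Given $h$, choose $\ell_n\in X'$ such that $\ell_n-\int\ell_n\dd\mu$ converges to $\hat h$ in $L^2(\mu)$ and at every point of a Borel set $\Omega_h$ of full measure. We always use the version of $\hat h$ given by this limit. Since $k(\ell_n)\to\langle h,k\rangle$ for every $k\in H$,
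\begin{equation}\label{eq:shift}
\hat h(y)-\hat h(x)=\langle h,y-x\rangle\qquad\text{whenever }x,y\in\Omega_h\text{ and }y-x\in H.
\end{equation}

Fix an orthonormal basis $(e_i)_{i\in I}$ of $H$, possibly uncountable, and put $\xi_i:=\hat e_i$. Every finite subfamily of $(\xi_i)$ has an isotropic log-concave law, because log-concavity is preserved by weak limits. A \emph{multi-index} is a finitely supported family $\alpha=(\alpha_i)_{i\in I}$ of non-negative integers. The (normalized) \emph{Appell polynomials} $Q_\alpha$ are defined by the identity of formal power series
\[
\frac{\exp\big(\sum_i z_it_i\big)}{\int\exp\big(\sum_i z_i\xi_i\big)\dd\mu}=\sum_\alpha z^\alpha Q_\alpha(t),
\]
taken in finitely many variables $z_i$ at a time. Thus $Q_\alpha$ has degree $|\alpha|$, depends only on the $t_i$ with $i\in\supp\alpha$, and satisfies
\begin{equation}\label{eq:appell}
Q_0=1,\qquad \partial^\beta Q_\alpha=Q_{\alpha-\beta},\qquad \int Q_\alpha(\xi)\dd\mu=0\quad(\alpha\ne0),
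\end{equation}
where $Q_{\alpha-\beta}:=0$ unless $\beta\le\alpha$. Note that $Q_\alpha(\xi)\in\cP_{|\alpha|}(\mu)$. In finite dimensions, these polynomials also underlie the tilt averages used in \cite{SZ26,BKL26}. The next estimate is the standard iteration of a Poincar\'e inequality.

\begin{lem}\label{lem:appell}
If $\sum_{|\alpha|\le d}a_\alpha^2<\infty$, then $\sum_{|\alpha|\le d}a_\alpha Q_\alpha(\xi)$ converges unconditionally in $\cP_d(\mu)$, and
\[
\Big\|\sum_{|\alpha|\le d}a_\alpha Q_\alpha(\xi)\Big\|_{L^2(\mu)}^2\le\kappa_d\sum_{|\alpha|\le d}a_\alpha^2,\qquad \kappa_d:=d!\,C_0^d .
\]
\end{lem}

\begin{proof}
It suffices to consider a finite sum $p=\sum a_\alpha Q_\alpha$. By Theorem~\ref{thm:KLS},
\[
\int p(\xi)^2\dd\mu\le\Big(\int p(\xi)\dd\mu\Big)^2+C_0\sum_i\int\partial_ip(\xi)^2\dd\mu .
\]
Apply this in turn to the derivatives of $p$. As $\int\partial^\alpha p(\xi)\dd\mu=a_\alpha$ by \eqref{eq:appell}, we arrive at the bound $\sum_\alpha C_0^{|\alpha|}\frac{|\alpha|!}{\alpha!}a_\alpha^2$.
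\end{proof}

\subsection{A finite trace lemma}

The following lemma passes from square summability at each point to square summability in the mean. Its first step is the classical Paley--Zygmund argument. Part (ii) is needed only because $H$ may be non-separable.

\begin{lem}\label{lem:trace}
Let $\lambda$ be a convex measure on a locally convex space $Y$, let $\rho$ be a Radon probability measure on a Hausdorff space $Z$, and let $(\eta_s)_{s\in S}$ be orthonormal in $L^2(\rho)$. Let $F$ be universally measurable on $Y\times Z$, and assume that for every $y\in Y$
\[
F(y,\cdot)=\sum_{s\in S}c_s(y)\eta_s\qquad\text{in }L^2(\rho),
\]
where all the functions $c_s$ belong to $\cP_m(\lambda)$ for one fixed $m$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\sum_s\|c_s\|^2_{L^2(\lambda)}<\infty$ and $F=\sum_sc_s\otimes\eta_s$ in $L^2(\lambda\otimes\rho)$;
\item there are a countable set $S_0\subseteq S$ and a single set of full $\lambda$-measure on which all the $c_s$ with $s\notin S_0$ vanish.
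\end{enumerate}
\end{lem}

\begin{proof}
The function $N(y):=\sum_sc_s(y)^2=\int F(y,z)^2\dd\rho(z)$ is finite and $\lambda$-measurable. Put $c:=c(m,4)$ and choose $R$ with $\lambda(N>R)<1/(4c^4)$. If $T$ is the sum of finitely many of the functions $c_s^2$, then
\[
\|T\|_{L^2(\lambda)}\le\sum\|c_s\|^2_{L^4(\lambda)}\le c^2\int T\dd\lambda .
\]
By the Paley--Zygmund inequality, $T\ge\frac12\int T\dd\lambda$ on a set of measure at least $1/(4c^4)$. Since $T\le N$, it follows that $\int T\dd\lambda\le2R$. Hence $\sum_s\|c_s\|^2\le2R$, and $S_0:=\{s:\|c_s\|\ne0\}$ is countable.

For $r>0$, the function $F_r(y,z):=F(y,z)\mathbf 1_{\{N\le r\}}(y)$ belongs to $L^2(\lambda\otimes\rho)$. By Fubini's theorem it is orthogonal to $u\otimes v$ whenever $v$ is orthogonal to all $\eta_s$, and its scalar product with $u\otimes\eta_s$ is $\int_{\{N\le r\}}uc_s\dd\lambda$. Therefore
\[
F_r=\sum_{s\in S_0}\big(c_s\mathbf 1_{\{N\le r\}}\big)\otimes\eta_s .
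\]
Letting $r\to\infty$ gives (i), and also $\int N\dd\lambda=\int\sum_{s\in S_0}c_s^2\dd\lambda<\infty$. So $N=\sum_{s\in S_0}c_s^2$ almost everywhere, which is (ii).
\end{proof}

\section{Main results}\label{sec:main}

We first show that any two sets of positive measure contain points whose difference lies in $H$. In Subsection~\ref{sec:expansion} this is used to expand polynomials under the assumption $H\subseteq X$. In Subsection~\ref{sec:complete} it is used again to verify that assumption for complete spaces.

\subsection{The zero--one law}

\begin{prop}\label{prop:meet}
Let $A,B\subseteq X$ be compact sets of positive measure. Then there are $a\in A$ and $b\in B$ such that $a-b\in H$ and
\[
|a-b|\le R:=\Big(\frac{C_0}{\mu(A)\mu(B)}\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
For each finite dimensional subspace $W$ of $X'$, consider the compact set
\[
D_W:=\{(a,b)\in A\times B:\ |\ell(a-b)|\le R\,\sigma(\ell)\text{ for all }\ell\in W\}.
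\]
As $D_{W_1+W_2}\subseteq D_{W_1}\cap D_{W_2}$, it is enough to prove that every $D_W$ is non-empty: a point in their intersection then has the required properties.

Let $\pi\colon X\to W^*$ be the evaluation map. The image $\lambda$ of $\mu$ under $\pi$ is carried by the affine subspace
\[
M:=\Big\{u\in W^*:\ u(\ell)=\int\ell\dd\mu\text{ for all }\ell\in W\text{ with }\sigma(\ell)=0\Big\}.
\]
The norm dual to $\sigma|_W$ defines a Euclidean metric on $M$, in which $\lambda$ has identity covariance. The compact sets $A_W:=\pi(A)\cap M$ and $B_W:=\pi(B)\cap M$ have $\lambda$-measure at least $\mu(A)$ and $\mu(B)$, respectively. Let $\delta$ be their distance and let $g:=\operatorname{dist}(\cdot,A_W)$. By Theorem~\ref{thm:KLS},
\[
\delta^2\mu(A)\mu(B)\le\tfrac12\iint\big(g(u)-g(v)\big)^2\dd\lambda(u)\dd\lambda(v)=\Var_\lambda(g)\le C_0 .
\]
Thus $\delta\le R$. Since the distance is attained, $D_W\ne\emptyset$.
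\end{proof}

\begin{cor}\label{cor:01}
Let $\Omega\subseteq X$ have full measure, and let $g\colon\Omega\to\RR$ be $\mu$-measurable. If $g(x)=g(y)$ whenever $x,y\in\Omega$ and $y-x\in H$, then $g$ is constant almost everywhere.
\end{cor}

\begin{proof}
Otherwise there is an $r$ such that both $\{g\le r\}$ and $\{g>r\}$ contain compact sets of positive measure. This contradicts Proposition~\ref{prop:meet}.
\end{proof}

The invariance in Corollary~\ref{cor:01} is required at every pair of points of $\Omega$, and not just almost everywhere for each fixed translation. This is why the translates of $\mu$ play no role below.

\subsection{The case when $H$ is contained in $X$}\label{sec:expansion}

Let $f$ be a polynomial of degree at most $d$, and put $\partial_yf(x):=\frac{\mathrm d}{\mathrm dt}f(x+ty)|_{t=0}$. The expression
\[
D^jf(x)(y_1,\dots,y_j):=\partial_{y_1}\cdots\partial_{y_j}f(x)
\]
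is a symmetric $j$-linear form in $(y_1,\dots,y_j)$ and a polynomial of degree at most $d-j$ in $x$. By Lagrange interpolation it is a fixed linear combination of the values $f(x+n_1y_1+\dots+n_jy_j)$ with $n_1,\dots,n_j\in\{0,\dots,d\}$. So if $f$ is universally measurable, then $D^jf$ is universally measurable on $X\times X^j$, and the same is true of all its sections. When $H\subseteq X$, we write $\partial^\alpha f:=\prod_i\partial_{e_i}^{\alpha_i}f$.

\begin{thm}\label{thm:main}
Let $\mu$ be a convex measure on $X$ whose covariance space $H$ is contained in $X$, and let $f$ be a universally measurable polynomial of degree at most $d$ on $X$. Then $f\in\cP_d(\mu)$. More precisely, the numbers $a_\alpha:=\int\partial^\alpha f\dd\mu$ are well defined and square summable, and
\begin{equation}\label{eq:expansion}
f=\sum_{|\alpha|\le d}a_\alpha Q_\alpha(\xi)\qquad\text{in }L^2(\mu).
\end{equation}
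\end{thm}

We begin with multilinear forms. Let $\nu$ be the image of $\mu\otimes\mu$ under $(x,y)\mapsto(x-y)/\sqrt2$. This is a symmetric convex measure with the same seminorm $\sigma$, hence with the same covariance space $H$. Let $\eta_i\in\cP_1(\nu)$ be the function attached to $e_i$ in Subsection~\ref{sec:H} when $\mu$ is replaced by $\nu$. The functions $\eta_{i_1}\otimes\dots\otimes\eta_{i_j}$ are orthonormal and belong to $\cP_j(\nu^{\otimes j})$.

\begin{lem}\label{lem:multi}
Assume that $H\subseteq X$, and let $b$ be a universally measurable $j$-linear form on $X^j$. Then
\[
b=\sum_{i_1,\dots,i_j\in I}b(e_{i_1},\dots,e_{i_j})\,\eta_{i_1}\otimes\dots\otimes\eta_{i_j}\qquad\text{in }L^2(\nu^{\otimes j}).
\]
In particular, the coefficients are square summable and $b\in\cP_j(\nu^{\otimes j})$.
\end{lem}

\begin{proof}
Let $j=1$. By Theorem~\ref{thm:auto} there is an $h\in H$ with $b(k)=\langle h,k\rangle$ for all $k\in H$. Let $\hat h=\sum_ib(e_i)\eta_i$ be the function attached to $h$ and $\nu$. By \eqref{eq:shift} and Corollary~\ref{cor:01}, applied to $\nu$, the difference $b-\hat h$ is constant $\nu$-almost everywhere. The constant is $\int b\dd\nu$, which vanishes because $b$ is odd and $\nu$ is symmetric.

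Let $j\ge2$. By the case already treated, $b(y,\cdot)=\sum_ib(y,e_i)\eta_i$ in $L^2(\nu)$ for every $y\in X^{j-1}$. By induction, each form $b(\cdot,e_i)$ has the asserted expansion and lies in $\cP_{j-1}(\nu^{\otimes(j-1)})$. Lemma~\ref{lem:trace}(i) gives $b=\sum_ib(\cdot,e_i)\otimes\eta_i$ in $L^2(\nu^{\otimes j})$, and it remains to insert the expansions of the forms $b(\cdot,e_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $d$, the case $d=0$ being trivial. For $\beta\ne0$, the function $\partial^\beta f$ is a universally measurable polynomial of degree at most $d-1$. By the induction hypothesis, the numbers $a_\alpha$ with $\alpha\neq0$ are well defined, and
\begin{equation}\label{eq:ind}
\partial^\beta f=\sum_{\alpha\ge\beta}a_\alpha Q_{\alpha-\beta}(\xi)\in\cP_{d-1}(\mu)\qquad(\beta\ne0).
\end{equation}
In the rest of the proof all multi-indices have length at most $d$.

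\emph{Step 1: square summability.} Let $1\le j\le d$. For each $x\in X$, Lemma~\ref{lem:multi} expands $D^jf(x)$ in the orthonormal family $(\eta_{i_1}\otimes\dots\otimes\eta_{i_j})$. The coefficients are the numbers $\partial^\beta f(x)$ with $|\beta|=j$, each occurring $j!/\beta!$ times. In view of \eqref{eq:ind}, Lemma~\ref{lem:trace} applies to $F=D^jf$, with $\lambda=\mu$ and $\rho=\nu^{\otimes j}$. Its first part yields
\[
\sum_{\beta\ne0}a_\beta^2\le\sum_{\beta\ne0}\|\partial^\beta f\|_{L^2(\mu)}^2<\infty .
\]
Its second part yields a countable set $J\subseteq I$ and a set $\Omega_0$ of full measure such that
\begin{equation}\label{eq:J}
\partial^\beta f(x)=0\qquad\text{for all }x\in\Omega_0\text{ and all }\beta\text{ with }\supp\beta\not\subseteq J .
\end{equation}

\emph{Step 2: approximation of the derivatives.} Choose finite sets $J_n$ increasing to $J$, and put
\[
p_n:=\sum_{\alpha\ne0,\ \supp\alpha\subseteq J_n}a_\alpha Q_\alpha,\qquad g:=\sum_{\alpha\ne0}a_\alpha Q_\alpha(\xi).
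\]
By \eqref{eq:J}, $a_\alpha=0$ unless $\supp\alpha\subseteq J$. So Lemma~\ref{lem:appell} shows that $p_n(\xi)\to g$ in $L^2(\mu)$. By \eqref{eq:appell} and \eqref{eq:ind}, for $\beta\ne0$ we have
\[
\partial^\beta f-(\partial^\beta p_n)(\xi)=\sum_{\alpha\ge\beta,\ \supp\alpha\not\subseteq J_n}a_\alpha Q_{\alpha-\beta}(\xi).
\]
Each $\alpha$ dominates at most $2^d$ multi-indices $\beta$. Hence Lemma~\ref{lem:appell} also gives
\[
\sum_{\beta\ne0}\big\|\partial^\beta f-(\partial^\beta p_n)(\xi)\big\|^2_{L^2(\mu)}\le2^d\kappa_d\sum_{\supp\alpha\not\subseteq J_n}a_\alpha^2\longrightarrow0 .
\]
On $\Omega_0$ only the countably many $\beta$ supported in $J$ contribute. After passing to a subsequence, we can therefore find a set $\Omega\subseteq\Omega_0\cap\bigcap_{i\in J}\Omega_{e_i}$ of full measure such that, for every $x\in\Omega$,
\begin{equation}\label{eq:pointwise}
p_n(\xi(x))\to g(x)\qquad\text{and}\qquad\sum_{\beta\ne0}\big|\partial^\beta f(x)-(\partial^\beta p_n)(\xi(x))\big|^2\to0 .
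\end{equation}

\emph{Step 3: invariance of $f-g$.} Let $x,y\in\Omega$ with $k:=y-x\in H$, and write $k_i:=\langle k,e_i\rangle$. The restriction of $D^jf(x)$ to $H^j$ is separately continuous by Theorem~\ref{thm:auto}, and has square summable coefficients by Lemma~\ref{lem:multi}. So the algebraic Taylor formula can be written as the absolutely convergent sum
\[
f(y)-f(x)=\sum_{j=1}^d\frac1{j!}D^jf(x)(k,\dots,k)=\sum_{\beta\ne0}\partial^\beta f(x)\frac{k^\beta}{\beta!}.
\]
On the other hand, $\xi_i(y)=\xi_i(x)+k_i$ for all $i\in J$ by \eqref{eq:shift}, whence
\[
p_n(\xi(y))-p_n(\xi(x))=\sum_{\beta\ne0}(\partial^\beta p_n)(\xi(x))\frac{k^\beta}{\beta!}.
\]
The family $(k^\beta/\beta!)_{|\beta|\le d}$ is square summable. By \eqref{eq:pointwise} and the Cauchy--Schwarz inequality, letting $n\to\infty$ gives $g(y)-g(x)=f(y)-f(x)$.

Corollary~\ref{cor:01} now shows that $f-g$ is constant almost everywhere. Since $\int g\dd\mu=0$, the constant is $a_0=\int f\dd\mu$. This proves \eqref{eq:expansion}.
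\end{proof}

\subsection{Results for complete spaces}\label{sec:complete}

For general measures, the question of whether spaces such as $H$ lie in $X$ is studied in \cite{KT02}. For convex measures, Proposition~\ref{prop:meet} provides an explicit representation of the elements of $H$.

\begin{prop}\label{prop:series}
There are universal constants $\varepsilon>0$ and $q\in(0,1)$ with the following property. If $K\subseteq X$ is compact and $\mu(K)\ge1-\varepsilon$, then every $h\in H$ is the sum in $H$ of a series
\[
h=\sum_{n=0}^\infty t_n(a_n-b_n),\qquad a_n,b_n\in K,\quad a_n-b_n\in H,\quad0\le t_n\le q^n|h|.
\]
\end{prop}

\begin{proof}
Put $\theta:=1/(4c(1,4)^2)$ and $\varepsilon:=\theta^2/2$, and let $|h|=1$. By H\"older's inequality, $\int|\hat h|\dd\mu\ge\|\hat h\|_4^{-2}\ge4\theta$. Since $\hat h$ is centred, its positive part has integral at least $2\theta$. This integral is also at most $\theta+\mu(\hat h\ge\theta)^{1/2}$, so $\mu(\hat h\ge\theta)\ge\theta^2$. In the same way, $\mu(\hat h\le-\theta)\ge\theta^2$.

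Choose compact subsets of $K\cap\Omega_h\cap\{\hat h\ge\theta\}$ and of $K\cap\Omega_h\cap\{\hat h\le-\theta\}$, each of measure at least $\theta^2/3$. By Proposition~\ref{prop:meet} and \eqref{eq:shift}, there are $a,b\in K$ with
\[
|a-b|\le R:=3\sqrt{C_0}\,\theta^{-2}\qquad\text{and}\qquad\langle h,a-b\rangle\ge2\theta .
\]
For $t:=2\theta/R^2\le1$ we obtain $|h-t(a-b)|^2\le1-4\theta^2/R^2=:q^2$. Applying this step repeatedly to the normalized remainder produces the series.
\end{proof}

\begin{cor}\label{cor:complete}
Let $\mu$ be a convex measure on a sequentially complete locally convex space $X$. Then every universally measurable polynomial of degree at most $d$ on $X$ belongs to $\cP_d(\mu)$ and has the expansion \eqref{eq:expansion}. In particular, it is the limit of a sequence in $\cC_d$, almost everywhere and in every $L^r(\mu)$ with $r<\infty$.
\end{cor}

\begin{proof}
Let $h\in H$. Since $K-K$ is bounded, the series of Proposition~\ref{prop:series} converges in $X$. Its sum agrees with $h$ on every $\ell\in X'$. Thus $H\subseteq X$, and Theorem~\ref{thm:main} applies. The last assertion follows from Theorem~\ref{thm:moments}.
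\end{proof}

Corollary~\ref{cor:complete} covers all Banach and Fr\'echet spaces, as well as their duals with the weak$^*$ topology. Because the coefficients in Proposition~\ref{prop:series} decay geometrically, local convexity can also be relaxed.

\begin{cor}\label{cor:quasi}
Let $E$ be a separable quasi-Banach space, and let $\Gamma\subseteq E'$ be a linear subspace separating the points of $E$. Let $\mu$ be a Borel probability measure on $E$ under which every finite subfamily of $\Gamma$ has a log-concave law. Then every Borel polynomial of degree at most $d$ on $E$ is a limit in $L^2(\mu)$ of polynomials of degree at most $d$ in finitely many elements of $\Gamma$.
\end{cor}

\begin{proof}
Let $X$ be $E$ with the topology $\sigma(E,\Gamma)$, so that $X'=\Gamma$. As $E$ is Polish, $\mu$ is Radon on both spaces, and the two spaces have the same Borel sets. In Proposition~\ref{prop:series} take $K$ compact in $E$. By the Aoki--Rolewicz theorem, $E$ has an equivalent $p$-norm for some $p\in(0,1]$. Since $\sum_nq^{np}<\infty$, the series converges in $E$. Hence $H\subseteq X$, and we conclude by Theorem~\ref{thm:main}.
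\end{proof}

\begin{rem}\label{rem:gap}
Suppose that a linear functional $f$ is only $\mu$-measurable. By Lusin's theorem there are increasing compact sets $K_n$ with $\mu(K_n)\to1$ on which $f$ is continuous. Then $f$ is continuous on each of the compact sets $[-n,n]K_n+\dots+[-n,n]K_n$ with $n$ summands, so it is Borel on the linear span $E$ of the sets $K_n$. Theorem~\ref{thm:main}, applied to $E$, gives $f\in\cP_1(\mu)$ as soon as $H\subseteq E$. Thus the Problem would be completely solved in degree one if the series in Proposition~\ref{prop:series} could be replaced by a finite linear combination of points of $K$. We do not know whether this is always possible.
\end{rem}

\section{The case of almost surely linear functions}\label{sec:as}

Theorem~\ref{thm:main} uses the algebraic identities of $f$ at points that are not independent samples of $\mu$. We now show that linearity on independent pairs is not a substitute. The example rests on the phenomenon discovered by Shepp \cite{She65}: an independent sequence with infinite Fisher information can be distinguished from some of its square summable translates.

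\begin{thm}\label{thm:counter}
There are a separable Fr\'echet space $X$, a symmetric convex measure $\mu$ on $X$, and a Borel function $f\in L^2(\mu)$ such that:
\begin{enumerate}[label=(\roman*)]
\item for all $\alpha,\beta\in\RR$, one has $f(\alpha x+\beta y)=\alpha f(x)+\beta f(y)$ for $\mu\otimes\mu$-almost all $(x,y)$;
\item $f\notin\cP_d(\mu)$ for every $d$.
\end{enumerate}
\end{thm}

\begin{proof}
For $n\ge1$ put $\delta_n:=2^{-4^n}$ and $m_n:=2^{-n}\delta_n^{-2}$. Split $\NN$ into consecutive blocks $I_n$ of length $m_n$, and define $h\in\RR^\NN$ by $h_i:=\delta_n$ for $i\in I_n$. Then $\sum_ih_i^2=1$. Let $U$ and $U'$ be independent sequences of independent random variables, uniformly distributed on $[-1,1]$. Let $\pi\colon\RR^\NN\to X:=\RR^\NN/\RR h$ be the quotient map, and let $\mu$ be the law of $\pi(U)$. This measure is symmetric and convex.

Lemma~\ref{lem:G} below provides a Borel set $G\subseteq\RR^\NN$ on which $\pi$ is injective and the series $\sum_ih_iw_i$ converges, and which almost surely contains $\alpha U+\beta U'$ for each pair $(\alpha,\beta)$. Define
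\[
f(\pi(w)):=\sum_ih_iw_i\quad\text{for }w\in G,\qquad f:=0\quad\text{outside }\pi(G).
\]
This function is Borel by the Lusin--Souslin theorem. Almost surely $U$, $U'$ and $\alpha U+\beta U'$ all lie in $G$, which gives (i). Moreover, $f(\pi(U))=\sum_ih_iU_i$ is square integrable.

To prove (ii), we may assume that $d\ge1$. Choose a polynomial $\varphi$ of one variable such that $\EE[\varphi(U_1)r(U_1)]=\EE\,r'(U_1)$ for all polynomials $r$ of degree at most $d$. Then $\EE\,\varphi(U_1)=0$, so $Z:=\sum_ih_i\varphi(U_i)$ converges in $L^2$. If $p\in\cC_d$, then $P:=p\circ\pi$ is a polynomial of degree at most $d$ in finitely many coordinates, and it is constant in the direction $h$. By independence,
\[
\EE[Z\,p(\pi(U))]=\sum_ih_i\,\EE\,\partial_iP(U)=0 .
\]
In contrast, $\EE[Z\,f(\pi(U))]=\sum_ih_i^2\,\EE[\varphi(U_1)U_1]=1$. Hence $f\notin\cP_d(\mu)$.
\end{proof}

\begin{lem}\label{lem:G}
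In the notation of the preceding proof, there is a Borel set $G\subseteq\RR^\NN$ such that $\sum_ih_iw_i$ converges for all $w\in G$, the map $\pi$ is injective on $G$, and $\alpha U+\beta U'\in G$ almost surely for all $\alpha,\beta\in\RR$.
\end{lem}

\begin{proof}
For a bounded sequence $w$ put
\[
a(w):=\limsup_{i\to\infty}|w_i|,\qquad v(w):=\limsup_{N\to\infty}\frac1N\sum_{i\le N}w_i^2 .
\]
Since $h_i\to0$, neither quantity changes when a multiple of $h$ is added to $w$. Consider the non-increasing functions
\[
\psi_n(r):=\Big(\frac1{\max\{r,\delta_n\}}-\delta_n^{-1/2}\Big)_+\qquad(r\in\RR).
\]
They vanish for $r\ge\delta_n^{1/2}$, and
\[
\Lambda_n:=\int_0^\infty\psi_n(r)\dd r=\tfrac12\log(1/\delta_n)=\tfrac12\,4^n\log2\ge1 .
\]
Define
\[
T_n(w):=
\begin{cases}
\displaystyle\frac1{m_n\delta_n\Lambda_n}\sum_{i\in I_n}\big[\psi_n(a(w)-w_i)-\psi_n(a(w)+w_i)\big]&\text{if }3v(w)<a(w)^2,\\[3ex]
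\displaystyle\frac1{2\delta_n}\Big(\max_{i\in I_n}w_i+\min_{i\in I_n}w_i\Big)&\text{otherwise.}
\end{cases}
\]
In both cases $t\mapsto T_n(w+th)$ is non-decreasing. Let $G$ be the Borel set of all bounded sequences $w$ such that $\sum_ih_iw_i$ converges and
\begin{equation}\label{eq:G}
\lim_nT_n(w)=0,\qquad\liminf_nT_n(w+sh)>0\quad\text{for every rational }s>0 .
\end{equation}
If $w\in G$ and $t>0$, then $\liminf_nT_n(w+th)>0$ by monotonicity, so $w+th\notin G$. Hence $\pi$ is injective on $G$.

Let $W:=\alpha U+\beta U'$. Almost surely $\sum_ih_iW_i$ converges, $a(W)=a:=|\alpha|+|\beta|$, and $3v(W)=\alpha^2+\beta^2$. So the first formula for $T_n$ applies exactly when $\alpha\beta\ne0$. To verify \eqref{eq:G}, fix a rational $s\ge0$.

If $\alpha\beta=0$, then $\EE|T_n(W+sh)-s|\le2a/(m_n\delta_n)$. These bounds are summable, so $T_n(W+sh)\to s$ almost surely.

If $\alpha\beta\ne0$, then $a-W_i$ and $a+W_i$ have the same density. It equals $c\,r_+$ for $r\le r_0:=2\min\{|\alpha|,|\beta|\}$, where $c:=1/(4|\alpha\beta|)$. Take $n$ so large that $\delta_n^{1/2}+s\delta_n\le r_0$, and for $i\in I_n$ put
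\[
Y_i:=\psi_n(a-W_i-s\delta_n)-\psi_n(a+W_i+s\delta_n).
\]
These variables are independent, and
\[
\EE Y_i=c\int\psi_n(r)\big[(r+s\delta_n)_+-(r-s\delta_n)_+\big]\dd r .
\]
The right-hand side vanishes for $s=0$ and is always at least $cs\delta_n\Lambda_n$. Splitting the next integral at $r=\delta_n$, we also get
\[
\EE Y_i^2\le2c\int\psi_n(r)^2(r+s\delta_n)_+\dd r\le2c\Big(\frac{(1+s)^2}2+(1+s)\Lambda_n\Big)\le3c(1+s)^2\Lambda_n .
\]
Consequently $\EE\,T_n(W)=0$, $\EE\,T_n(W+sh)\ge cs$, and
\[
\Var T_n(W+sh)\le\frac{3c(1+s)^2}{m_n\delta_n^2\Lambda_n}=\frac{6c(1+s)^2}{\log2}\,2^{-n}.
\]
The variances are summable, so $T_n(W+sh)-\EE\,T_n(W+sh)\to0$ almost surely. This proves \eqref{eq:G}.
\end{proof}

\section{Appendix}\label{sec:app}

We verify that Corollary~\ref{cor:complete} fails without convexity, even for a continuous quadratic form and a measure with bounded support in a Banach space. The argument uses Grothendieck's trace criterion for the approximation property. Related obstructions to approximation with respect to a measure are studied in \cite{FJPP03}.

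Let $B$ be a Banach space without the approximation property \cite{Enf73}. By \cite[Theorem~1.e.4]{LT77}, there are unit vectors $x_n\in B$ and $x_n^*\in B'$, and weights $p_n\ge0$ with $\sum_np_n=1$, such that
\[
\sum_np_n\,x_n^*(x)\,x_n=0\quad\text{for all }x\in B,\qquad\text{but}\qquad\sum_np_n\,x_n^*(x_n)\ne0 .
\]
On $X:=B\times B'$ consider the measures
\[
\mu:=\frac14\sum_n\sum_{\epsilon,\epsilon'=\pm1}p_n\,\delta_{(\epsilon x_n,\epsilon'x_n^*)},\qquad
\omega:=\frac14\sum_n\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'p_n\,\delta_{(\epsilon x_n,\epsilon'x_n^*)} .
\]
Since $|\omega|\le\mu$, integration against $\omega$ is continuous on $L^2(\mu)$. Because of the signs, it annihilates every function that depends on only one of the two components. For $\ell\in B'$ and $\phi\in B''$ we also have
\[
\int\ell(x)\phi(x^*)\dd\omega(x,x^*)=\phi\Big(\sum_np_n\,\ell(x_n)\,x_n^*\Big)=0 .
\]
So $\omega$ annihilates $\cC_2$, and therefore $\cP_2(\mu)$. It does not annihilate the continuous quadratic form $f(x,x^*):=x^*(x)$. Hence $f\notin\cP_2(\mu)$.

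\end{document}
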